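\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Psd-minimal polytopes in arbitrary dimension]{Polytopes of Minimum Positive Semidefinite Rank\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-polytope is psd-minimal if it has a positive semidefinite lift of size $d+1$, the smallest size possible. Gouveia, Pashkovich, Robinson and Thomas classified these polytopes for $d=4$. We prove three results that hold without a restriction on the dimension.

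First, we classify the simple and the simplicial psd-minimal polytopes. They come in explicit families indexed by trees, and this solves the problem of characterizing psd-minimal cubes and cross-polytopes. Second, we show that deciding whether a combinatorial class contains a psd-minimal polytope is complete for the existential theory of the reals, and that no number field suffices to realize all such classes psd-minimally. Third, we prove that a psd-minimal $d$-polytope has at most $2\cdot 2.53^d$ vertices and facets, improving the bound $(3^{d+1}-1)/2$ of Bhardwaj. For centrally symmetric polytopes we obtain the conjectured sharp bound $2^d$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

A {\em psd lift} of size $k$ of a polytope $P$ expresses $P$ as a linear image of an affine slice of the cone of real positive semidefinite $k\times k$ matrices. The least such $k$ is the {\em psd rank} of $P$ \cite{GPT13}. A $d$-polytope has no lift of size less than $d+1$, and it is called {\em psd-minimal} if it has one of size $d+1$ \cite{GRT13}. The best known examples are the $2$-level polytopes \cite{GPT10}, among them the stable set polytopes of perfect graphs. Throughout the paper $d\geq 1$.

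The {\em slack matrix} $S$ of $P$ has a row for each vertex and a column for each facet, and records the slack of the vertex in the facet inequality. We also call any positive rescaling of its rows and columns a slack matrix. It has rank $d+1$, and the nonnegative vectors in its row space form a cone that is linearly isomorphic to the cone over $P$. We write $\circ$ for the entrywise product. A {\em minimal root} of $S$ is a real matrix $M$ of rank $d+1$ with $M\circ M=S$.

\begin{theorem}\cite{GRT13} \label{thm:GRT}
\begin{enumerate}
\item A polytope is psd-minimal if and only if its slack matrix has a minimal root.
\item The faces of a psd-minimal polytope are psd-minimal.
\item A polygon is psd-minimal if and only if it has at most four vertices.
\end{enumerate}
\end{theorem}

By (1), psd-minimality is preserved by polarity and by projective equivalence. The psd-minimal $3$-polytopes were determined in \cite{GRT13}. The next dimension was settled by Gouveia, Pashkovich, Robinson and Thomas.

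\begin{theorem}\cite[Theorem~4.1]{GPRT17} \label{thm:GPRT}
The psd-minimal $4$-polytopes fall into $31$ combinatorial classes.
\end{theorem}

They also found the psd-minimal members of each class. Every class has one with rational vertices, no class has more than $16$ vertices, and the psd-minimal $4$-cubes form two different families. They asked for the largest number of facets of a psd-minimal $d$-polytope, suggesting that it is $2^d$, and for a characterization of psd-minimal $d$-cubes \cite[Problems~8.1 and~8.2]{GPRT17}.

Much less is known for $d\geq 5$; see \cite{BGT21}, which treats the complex analogue in dimensions two and three. The bound $2^d$ holds for $2$-level polytopes \cite{GPT10}. For all psd-minimal $d$-polytopes, a theorem of Fawzi and Safey El Din \cite{FS18} gives at most $2^{(d+1)^2}$ vertices. The best bound we know of is $(3^{d+1}-1)/2$, a special case of a recent theorem of Bhardwaj \cite[Theorem~1.1]{Bha26}.

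\subsection{Contribution}

Our first result extends the classification of \cite{GPRT17} to every dimension for simple polytopes, and hence by polarity for simplicial ones. A simple polytope is psd-minimal if and only if its faces of dimension at most three are, and this happens if and only if it is assembled from simplices along the edges of a tree (Theorem~\ref{thm:simple}). This solves Problem~8.2 of \cite{GPRT17}. The two families of $4$-cubes correspond to the two trees on four nodes.

Our second result explains what happens when simplicity is dropped. Deciding whether the combinatorial class of a given polytope has a psd-minimal member is $\exists\RR$-complete, that is, polynomially equivalent to deciding whether a system of integer polynomial equations has a real solution. Moreover, for every real number field there is a class that has psd-minimal members, but none defined over that field (Theorem~\ref{thm:universal}). So a version of Theorem~\ref{thm:GPRT} for all dimensions would have to decide which rank three matroids are representable over $\RR$. Shitov \cite{Shi17} proved $\exists\RR$-completeness for the psd rank of general nonnegative matrices. Our statement concerns polytopes of the least possible psd rank, and is in the spirit of Mn\"ev's universality theorem \cite{Mne88}.

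Our third result limits the size of the polytopes that can occur. A psd-minimal $d$-polytope has at most $2\cdot 2.53^d$ vertices and at most that many facets (Theorem~\ref{thm:bound}). This is smaller than $(3^{d+1}-1)/2$ for all $d\geq 2$. We prove the sharp bound $2^d$ for simple, simplicial and centrally symmetric polytopes. We do not prove it in general, so Problem~8.1 of \cite{GPRT17} remains open.

\subsection{Organization}

Section~\ref{sec:simple} contains the classification of simple psd-minimal polytopes and its specialization to cubes. In Section~\ref{sec:universal} we encode planar point configurations in combinatorial classes of polytopes. In Section~\ref{sec:count} we count vertices. These sections are independent of each other, and none uses computer calculations. Section~\ref{sec:open} lists open questions.

\subsection{Matrices with the support of a slack matrix}

All three arguments play a slack matrix against its minimal root. The following standard lemma applies to both.

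\begin{lemma}\label{lem:faces}
Let $N$ be a real matrix with the zero pattern of the slack matrix of a $d$-polytope $P$. Then $N$ has rank at least $d+1$. If the rank is $d+1$, then for every $j$-dimensional face $G$, the rows indexed by the vertices of $G$ span a space of dimension $j+1$. This space consists of all vectors in the row space of $N$ that vanish at the facets containing $G$.
\end{lemma}

\begin{proof}
Take a flag of faces $\emptyset=G_{-1}\subset G_0\subset\dots\subset G_d=P$ with $G_j=G$. For $0\leq i\leq d$ choose a vertex $v_i\in G_i\smallsetminus G_{i-1}$ and a facet $F_i$ that contains $G_{i-1}$ but not $v_i$. These index a triangular submatrix with nonzero diagonal, which proves the first claim. If $N$ has rank $d+1$, the vectors of its row space that vanish at $F_{j+1},\dots,F_d$ form a space of dimension $j+1$. These facets contain $G$, and the rows $v_0,\dots,v_j$ are independent, so they span that space.
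\end{proof}

In particular, a vector of the row space that vanishes at all facets through a vertex is a multiple of the row of that vertex.

\section{Classification of simple psd-minimal polytopes} \label{sec:simple}

\begin{definition}\label{def:tree}
Let $T$ be a tree on the nodes $1,\dots,k$, and let $d_1,\dots,d_k$ be positive integers. For each edge $ij$ of $T$ choose linear forms $\ell_{ij}$ on $\RR^{d_i+1}$ and $\ell_{ji}$ on $\RR^{d_j+1}$, all of whose coefficients are positive. A polytope is a {\em tree polytope} if the cone over it is linearly isomorphic to a cone of the form
\begin{equation}\label{eq:treecone}
\Big\{(z_1,\dots,z_k)\in\prod_{i=1}^k\RR_{\geq 0}^{d_i+1}\ :\ \ell_{ij}(z_i)=\ell_{ji}(z_j)\text{ for all edges } ij \text{ of } T\Big\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:simple}
For a simple polytope $P$ of any dimension the following are equivalent:
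\begin{enumerate}
\item $P$ is psd-minimal;
\item all faces of $P$ of dimension at most three are psd-minimal;
\item $P$ is a tree polytope.
\end{enumerate}
Consequently, the simplicial psd-minimal polytopes are, up to translation, the polars of the tree polytopes.
\end{theorem}

Theorem~\ref{thm:GRT} shows that (1) implies (2). We prove the other two implications in turn.

\subsection{Tree polytopes}

We index the coordinates in \eqref{eq:treecone} by pairs $(i,a)$ with $0\leq a\leq d_i$.

\begin{lemma}\label{lem:treepolytope}
A tree polytope is combinatorially equivalent to the product of simplices $\Delta_{d_1}\times\dots\times\Delta_{d_k}$. The entrywise nonnegative square root of its slack matrix is a minimal root.
\end{lemma}

\begin{proof}
Put $d=\sum d_i$. Removing leaves one at a time shows that the $k-1$ equations in \eqref{eq:treecone} are independent, so they define a space of dimension $d+1$. As $T$ is connected, a nonzero point of the cone has $z_i\neq0$ for all $i$. As $T$ has no cycles, any nonzero nonnegative vectors $z_1,\dots,z_k$ can be rescaled by positive numbers to satisfy the equations. Thus the supports of the nonzero points are exactly the sets that meet each of the $k$ blocks of coordinates. This gives the face lattice of the product, with one facet for each coordinate.

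Generators of the extreme rays are therefore the rows of a slack matrix. Each has just one nonzero entry in every block. Its entrywise square root then satisfies the equations obtained from \eqref{eq:treecone} by replacing every coefficient by its square root. These equations also define a space of dimension $d+1$.
\end{proof}

Hence (3) implies (1).

\subsection{Recovering the tree}

The hypothesis of the next lemma is a form of the betweenness axioms for pretrees \cite{Bow99}. We include a proof of the fact we need.

\begin{lemma}\label{lem:pretree}
For each $i\in\{1,\dots,k\}$ let $\sim_i$ be an equivalence relation on the other $k-1$ indices. Suppose that
\begin{equation}\label{eq:between}
j\sim_i r\quad\text{or}\quad i\sim_j r\qquad\text{for all distinct } i,j,r.
\end{equation}
Let $\Gamma$ be the graph in which $p$ and $q$ are adjacent if $p\sim_i q$ for all $i\neq p,q$. Then $\Gamma$ is connected.
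\end{lemma}

\begin{proof}
For $p\neq q$ let $I(p,q)$ be the set of $i\neq p,q$ with $p\not\sim_i q$. We show by induction on $|I(p,q)|$ that $p$ and $q$ are joined by a path. If the set is empty, they are adjacent.

Otherwise let $i\in I(p,q)$. By \eqref{eq:between} we have $i\sim_q p$, so $q\notin I(p,i)$. Let $j\in I(p,i)$. Since $i\not\sim_j p$, condition \eqref{eq:between} gives $j\sim_i p$, and so $j\not\sim_i q$. Using \eqref{eq:between} again, we get $i\sim_j q$, and so $p\not\sim_j q$. Thus $I(p,i)\subseteq I(p,q)\smallsetminus\{i\}$. By symmetry the same holds for $I(i,q)$. By induction, both $p$ and $q$ are joined to $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
It remains to show that (2) implies (3). The $2$-faces of $P$ are triangles and quadrilaterals. A simple polytope with this property is combinatorially a product of simplices $\Delta_{d_1}\times\dots\times\Delta_{d_k}$; see \cite[Theorem~2.1(b)]{YM21}. Label the vertices by tuples $s$ with $0\leq s_i\leq d_i$, and the facets by pairs $(i,a)$, so that the slack $S_{s,(i,a)}$ is nonzero exactly when $s_i=a$.

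Let $o=(0,\dots,0)$, and scale the columns so that the nonzero entries of row $o$ are ones. For $a\geq1$, let $o^{ia}$ be the neighbor of $o$ whose $i$th entry is $a$. For $j\neq i$, let $\rho^{ia}_j>0$ be its slack at $(j,0)$. Define
\[
j\sim_i r\quad\Longleftrightarrow\quad \rho^{ia}_j=\rho^{ia}_r\ \text{ for all } 1\leq a\leq d_i .
\]

We check \eqref{eq:between}. Fix distinct $i,j,r$ and $a,b\geq1$. The vertices $o,o^{ia},o^{jb},o^{r1}$ lie in a $3$-face that is a combinatorial cube. Its slack matrix is the submatrix of $S$ given by its eight vertices and the columns
\[
(i,0),\ (i,a),\ (j,0),\ (j,b),\ (r,0),\ (r,1).
\]
Take a minimal root of this submatrix, and let $n,n',n''$ be its rows indexed by $o,o^{ia},o^{jb}$. After changing signs of columns and rescaling rows, we may assume that the nonzero entries of $n$ are ones and that $n'_{(j,0)}=n''_{(i,0)}=1$. Then $\xi=n'_{(r,0)}$ and $\eta=n''_{(r,0)}$ satisfy
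\[
\xi^2=\rho^{ia}_r/\rho^{ia}_j,\qquad \eta^2=\rho^{jb}_r/\rho^{jb}_i .
\]

The vertices $o,o^{ia},o^{jb}$ lie in a quadrilateral, and their rows are independent. By Lemma~\ref{lem:faces}, the row of its fourth vertex is a combination of $n,n',n''$. That row vanishes at $(i,0)$ and $(j,0)$, so it equals $c(n'+n''-n)$ with $c\neq0$. The same reasoning applies to the squared matrix, so the square of the row equals $\tilde c\,(n'\circ n'+n''\circ n''-n\circ n)$. Column $(i,a)$ shows that $\tilde c=c^2$. Column $(r,0)$ then gives
\[
(\xi+\eta-1)^2=\xi^2+\eta^2-1,\qquad\text{that is,}\qquad(\xi-1)(\eta-1)=0 .
\]
So $\rho^{ia}_r=\rho^{ia}_j$ or $\rho^{jb}_r=\rho^{jb}_i$. As $a$ and $b$ were arbitrary, \eqref{eq:between} follows.

Let $T$ be a spanning tree of the graph $\Gamma$ of Lemma~\ref{lem:pretree}. For $i,j$ adjacent in $T$ put
\[
\ell_{ij}(z_i)=z_{(i,0)}+\sum_{a=1}^{d_i}\frac{\rho^{ia}_j}{S_{o^{ia},(i,a)}}\,z_{(i,a)} .
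\]
By construction, the equation $\ell_{ij}(z_i)=\ell_{ji}(z_j)$ holds for the rows $o$, $o^{ia}$ and $o^{jb}$ of $S$. It holds for the rows $o^{ra}$ with $r\neq i,j$ because $i\sim_r j$. The rows of $o$ and its $d$ neighbors form a basis of the row space of $S$. Comparing dimensions, the row space is the solution space of these $k-1$ equations. Its nonnegative part is the cone \eqref{eq:treecone}.
\end{proof}

\subsection{Cubes and cross-polytopes}

\begin{corollary}\label{cor:cubes}
A combinatorial $d$-cube is psd-minimal if and only if it is projectively equivalent to
\[
\{x\in\RR^d\ :\ 0\leq x_j\leq h_j(x)\ \text{ for } j=1,\dots,d\},
\]
where $h_1=1$ and, for each $j\geq2$, we have $h_j=h_{p(j)}+c_jx_{p(j)}$ for some index $p(j)<j$ and some real number $c_j>-1$. The psd-minimal cross-polytopes are obtained by polarity.
\end{corollary}

\begin{proof}
For a cube, $k=d$ and all $d_i=1$. Root $T$ and number its nodes so that the parent $p(j)$ precedes $j$. Working down from the root, rescale the equation for the edge between $j$ and $i=p(j)$, and then the two coordinates of $z_j$, so that it reads
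\[
z_{(j,0)}+z_{(j,1)}=z_{(i,0)}+(1+c_j)z_{(i,1)} .
\]
Here $1+c_j$ can be any positive number. Now write $z_j=(h_j-x_j,x_j)$ and take the section $h_1=1$.
\end{proof}

\begin{remark}
No tree can be omitted from the classification. In a tree polytope, let $j$ be the neighbor of $i$ on the path from $i$ to $r$. Up to a factor independent of $r$, the number $\rho^{ia}_r$ is the ratio of the coefficients of $z_{(i,a)}$ and $z_{(i,0)}$ in $\ell_{ij}$. So $T\subseteq\Gamma$ always, and $T=\Gamma$ when the forms at each node are pairwise nonproportional. In that case the polytope determines its tree.

For the $4$-cube the tree is a path or a star. For $\Delta_1\times\Delta_1\times\Delta_2$ it is a path whose middle node carries $\Delta_1$ or $\Delta_2$. These are the pairs of families computed in \cite[Propositions~7.4 and~7.6]{GPRT17}.
\end{remark}

Since $\prod(d_i+1)\leq2^d$ and $d+k\leq 2d\leq 2^d$, we also obtain the following.

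\begin{corollary}
A simple or simplicial psd-minimal $d$-polytope has at most $2^d$ vertices and at most $2^d$ facets.
\end{corollary}

\section{Universality of psd-minimal combinatorial classes} \label{sec:universal}

In the complexity statements below, a rational polytope is given by both its vertices and its facet inequalities.

\begin{theorem}\label{thm:universal}
\begin{enumerate}
\item It is $\exists\RR$-complete to decide whether a rational polytope is combinatorially equivalent to a psd-minimal polytope.
\item For every number field $\FF\subset\RR$ there is a rational polytope whose combinatorial class contains psd-minimal polytopes, but none with all vertex coordinates in $\FF$.
\item It is NP-hard to decide whether a rational polytope is itself psd-minimal.
\end{enumerate}
\end{theorem}

\subsection{A family of combinatorial classes}

We use a familiar operation that includes wedges and prisms; compare the subdirect products of \cite{McM76}. Classes 12 and 14 of \cite{GPRT17}, which have nonlinear conditions for psd-minimality, arise by applying it to a bisimplex. They are the model for our construction.

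\begin{lemma}\label{lem:doubling}
Let $C$ be a pointed polyhedral cone of dimension at least two. Let $h_1,\dots,h_s$ be linear forms that are nonnegative on $C$, none vanishing on a whole facet. Then
\[
C[h_1,\dots,h_s]=\{(z,y,y')\in C\times\RR^s_{\geq0}\times\RR^s_{\geq0}\ :\ y_j+y_j'=h_j(z)\text{ for all }j\}
\]
is a pointed cone of dimension $\dim C+s$. Its facets are given by the facet inequalities of $C$ and by $y_j\geq0$ and $y'_j\geq0$. Its extreme rays are spanned by the points in which $z$ spans an extreme ray of $C$ and $y_jy_j'=0$ for all $j$.
\end{lemma}

\begin{proof}
The $h_j$ are positive on the relative interiors of $C$ and of its facets. This gives the dimension, and shows that each listed inequality is the only tight one at some point. Each listed ray is cut out by the inequalities that are tight on it. Finally, every point is a sum of listed points: write $z$ as a sum of vectors $g$ on extreme rays, split each $h_j(g)$ in the ratio $y_j:y_j'$, and note that the fiber over $g$ is a box whose vertices are listed points.
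\end{proof}

Fix a finite set $K$, a nonempty family $\cR$ of subsets of $K$ none of which contains another, and subsets $K_1,\dots,K_s$ of $K$, with $s\geq 1$ and $|R\cap K_j|\geq2$ for all $R\in\cR$ and all $j$. Choose positive weights $\pi_{Rk}$ for $k\in R$ and $\chi_{jk}$ for $k\in K_j$.

Apply Lemma~\ref{lem:doubling} to the orthant $\RR^K_{\geq0}$ and the forms $\sum_{k\in R}\pi_{Rk}z_k$, $R\in\cR$. Let $C$ be the dual of the resulting cone. It lies in a space with a basis consisting of vectors $w_k$ for $k\in K$ and $u_R$ for $R\in\cR$. Its extreme rays are spanned by these vectors and by
\[
u'_R=\sum_{k\in R}\pi_{Rk}w_k-u_R,\qquad R\in\cR .
\]
Its facets are indexed by pairs $(k,\sigma)$, where $k\in K$ and $\sigma$ selects one of $u_R,u'_R$ for each $R$ containing $k$. The facet $(k,\sigma)$ has slack $1$ at $w_k$, slack $\pi_{Rk}$ at the vector selected for $R$, and slack zero at all other generators.

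Define linear forms $h_1,\dots,h_s$ by $h_j(w_k)=\chi_{jk}$ for $k\in K_j$, by $h_j(w_k)=0$ for $k\notin K_j$, and by
\[
h_j(u_R)=\sum_{k\in R\cap K_j}\pi_{Rk}\chi_{jk},\qquad\text{so that}\quad h_j(u_R')=0 .
\]
They are nonnegative on $C$. Each is positive at two or more of the $w_k$, so none defines a facet. Let $Q(\pi,\chi)$ be a polytope whose cone is $C[h_1,\dots,h_s]$. It has dimension $|K|+|\cR|+s-1$. By Lemma~\ref{lem:doubling}, its vertex-facet incidences do not depend on the weights.

\subsection{Equations for psd-minimality}

Consider the system
\begin{equation}\label{eq:system}
\Big(\sum_{k\in R\cap K_j}p_{Rk}q_{jk}\Big)^2=\sum_{k\in R\cap K_j}p_{Rk}^2q_{jk}^2\qquad(R\in\cR,\ 1\leq j\leq s)
\end{equation}
in unknowns $p_{Rk}$, $k\in R$, and $q_{jk}$, $k\in K_j$. By a {\em solution} we always mean one in which all unknowns are real and nonzero.

\begin{proposition}\label{prop:system}
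\begin{enumerate}
\item If $(p,q)$ is a solution of \eqref{eq:system}, then the polytope $Q(p\circ p,q\circ q)$ is psd-minimal.
\item If a slack matrix of a polytope combinatorially equivalent to $Q(\pi,\chi)$ has a minimal root over a field $\FF\subseteq\RR$, then \eqref{eq:system} has a solution over $\FF$.
\item If $Q(\pi,\chi)$ itself is psd-minimal, then there is a solution with $p\circ p=\pi$ and $q\circ q=\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The slack matrix of $Q(\pi,\chi)$ pairs the vectors $(g,\epsilon_1h_1(g),\dots,\epsilon_sh_s(g))$, where $g$ is a generator of $C$ and $\epsilon_j\in\{0,1\}$, with the linear forms $(k,\sigma)$, $y_j$ and $h_j-y_j$. Its nonzero entries are $1$, $\pi_{Rk}$, $\chi_{jk}$ and $\sum_k\pi_{Rk}\chi_{jk}$. The formulas defining these vectors and forms make sense for weights of any sign. With $(p,q)$ as the weights they give a matrix of rank at most $|K|+|\cR|+s$. By \eqref{eq:system}, its entrywise square is the slack matrix of $Q(p\circ p,q\circ q)$. This proves (1).

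For (2), let $M$ be the minimal root and $S=M\circ M$. The vertices of the face $y'_1=\dots=y'_s=0$ correspond to the generators of $C$, and we give them the same names. Let $m_g$ be the row of $M$ indexed by such a vertex $g$. Let $q_{jk}$ be the entry of $m_{w_k}$ in the column $y_j$. It is nonzero exactly when $k\in K_j$.

Fix $R\in\cR$, and intersect this face with all facets $(k,\sigma)$ with $k\notin R$. No other member of $\cR$ is contained in $R$, so the result is the face with vertices $u_R$, $u_R'$ and $w_k$, $k\in R$. It has dimension $|R|$. The rows $m_{u_R}$ and $m_{w_k}$, $k\in R$, are independent: a column $(k,\sigma)$ that selects $u'_R$ is nonzero in only one of them, namely $m_{w_k}$. By Lemma~\ref{lem:faces}, there is a unique relation
\[
m_{u'_R}=\sum_{k\in R}p_{Rk}\,m_{w_k}-c\,m_{u_R},
\]
and its coefficients lie in $\FF$. Likewise the corresponding rows of $S$ satisfy a unique relation of this form, with coefficients $\tilde p_{Rk}$ and $\tilde c$.

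Evaluating both relations at a column $(k,\sigma)$ that selects $u'_R$ gives $p_{Rk}\neq0$ and $\tilde p_{Rk}=p_{Rk}^2$. A column that selects $u_R$ then gives $\tilde c=c^2$. Column $y_j$ vanishes at $u'_R$. So if $\mu$ is its entry in $m_{u_R}$, then
\[
\sum_{k\in R}p_{Rk}q_{jk}=c\mu\qquad\text{and}\qquad\sum_{k\in R}p_{Rk}^2q_{jk}^2=c^2\mu^2 .
\]
This is \eqref{eq:system}. For (3), take $S$ to be the slack matrix described at the start of the proof. Then $\tilde p_{Rk}=\pi_{Rk}$ and $q_{jk}^2=\chi_{jk}$.
\end{proof}

\subsection{Encoding point configurations}

A {\em pattern} is a finite set $E$ with two disjoint families $\cD$ and $\cI\neq\emptyset$ of three-element subsets. A {\em realization} over $\FF$ assigns a nonzero vector $b_e\in\FF^3$ to each $e\in E$, so that the triples in $\cD$ are linearly dependent and those in $\cI$ are independent. It is {\em proper} if no two vectors in a triple of $\cD$ are parallel.

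Given a pattern, introduce new elements $k_{\tau j}$ for $\tau\in\cI$ and $j=1,2,3$. Let $K$ consist of $E$ and the new elements, let $s=3$, and put
\[
K_j=E\cup\{k_{\tau j}:\tau\in\cI\},\qquad
\cR=\cD\cup\{\tau\cup\{k_{\tau j}\}:\tau\in\cI,\ j=1,2,3\}.
\]
These data satisfy the assumptions of the construction.

\begin{lemma}\label{lem:pattern}
If \eqref{eq:system} has a solution over $\FF\subseteq\RR$, then the pattern has a realization over $\FF$. If the pattern has a proper realization over $\RR$, then \eqref{eq:system} has a solution.
\end{lemma}

\begin{proof}
Write $e_1,e_2$ for the first two elementary symmetric polynomials. Each equation of \eqref{eq:system} says that $e_2$ vanishes on three or four numbers $p_{Rk}q_{jk}$. For nonzero numbers we have
\begin{align}
e_2(x_1,x_2,x_3)&=x_1x_2x_3\,(x_1^{-1}+x_2^{-1}+x_3^{-1}),\label{eq:three}\\
e_2(x_1,x_2,x_3,x_4)&=e_2(x_1,x_2,x_3)+x_4\,e_1(x_1,x_2,x_3).\label{eq:four}
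\end{align}
These cannot both vanish over $\RR$, since $e_1=e_2=0$ would give $x_1^2+x_2^2+x_3^2=0$.

Given a solution, put $b_e=(q_{1e}^{-1},q_{2e}^{-1},q_{3e}^{-1})$. For $R\in\cD$, formula \eqref{eq:three} gives $\sum_{e\in R}p_{Re}^{-1}b_e=0$. For $R=\tau\cup\{k_{\tau j}\}$, it shows that the coordinates of $\sum_{e\in\tau}p_{Re}^{-1}b_e$ other than the $j$th vanish. The $j$th does not, because there \eqref{eq:four} vanishes. So the vectors $b_e$, $e\in\tau$, span all three coordinate axes and are independent.

Conversely, take a proper realization. For $\tau\in\cI$ let $B=B_\tau$ be the matrix with columns $b_e$, $e\in\tau$. After a generic linear change of coordinates, all coordinates of all $b_e$ are nonzero, all entries of each $B^{-1}$ are nonzero, and
\begin{equation}\label{eq:generic}
\sum_{e\in\tau}\frac{1}{B_{je}(B^{-1})_{ej}}\neq0\qquad(\tau\in\cI,\ j=1,2,3).
\end{equation}
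Indeed, the left side is a rational function of $B$, and it equals $9$ when row $j$ is $(1,1,1)$ and the other rows are $(1,-1,0)$ and $(0,1,-1)$.

Let $q_{je}$ be the reciprocal of the $j$th coordinate of $b_e$. For $R\in\cD$, let the $p_{Re}$ be the reciprocals of the coefficients of a linear dependence among its vectors. These coefficients are nonzero because the realization is proper. For $R=\tau\cup\{k\}$ with $k=k_{\tau j}$, put $p_{Re}=1/(B^{-1})_{ej}$ for $e\in\tau$. By \eqref{eq:three}, all equations with three terms now hold. The three numbers $p_{Re}q_{je}$, $e\in\tau$, have $e_2\neq0$ by \eqref{eq:three} and $e_1\neq0$ by \eqref{eq:generic}. Setting $q_{jk}=1$ and $p_{Rk}=-e_2/e_1$ satisfies the remaining equation for $R$.
\end{proof}

The number of facets of $Q(\pi,\chi)$ is exponential in the number of members of $\cR$ that contain a given element. The next lemma keeps that number bounded.

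\begin{lemma}\label{lem:degree}
From a simple matroid of rank three one can construct, in polynomial time, a pattern in which each element lies in at most five triples and which has the following properties. A realization over $\FF$ yields a representation of the matroid over $\FF$. A representation over $\RR$ yields a proper realization.
\end{lemma}

\begin{proof}
For every triple of the matroid make fresh copies of its three elements. Put the triple of copies in $\cD$ or $\cI$ according to whether the original is dependent or independent. Arrange the copies of each element in a sequence. For consecutive copies $e',e''$ add four new elements $a,a',c,c'$, with
\[
\{e',a,a'\},\{e'',a,a'\},\{e',c,c'\},\{e'',c,c'\}\in\cD,\qquad
\{a,a',c\},\{a,c,c'\}\in\cI .
\]
In a realization, the pairs $a,a'$ and $c,c'$ span two distinct planes, and both contain $b_{e'}$ and $b_{e''}$. So all copies of an element are parallel, and we obtain a representation. Conversely, given a representation, assign each copy the vector of its original. Choose the pairs $a,a'$ and $c,c'$ generically in two distinct planes through that vector. This realization is proper because the matroid is simple.
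\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Given a simple matroid of rank three, form the pattern of Lemma~\ref{lem:degree}. Let $Q$ be the associated polytope with all weights equal to one, obtained as a rational section of its cone. Each element of $K$ lies in at most $15$ members of $\cR$. So $Q$ has at most $8(|K|+2|\cR|)$ vertices and $2^{15}|K|+6$ facets, and these can be listed in polynomial time. By Proposition~\ref{prop:system} and Lemmas~\ref{lem:pattern} and~\ref{lem:degree}, the class of $Q$ has a psd-minimal member if and only if the matroid is representable over $\RR$.

(1) Real representability of rank three matroids is $\exists\RR$-complete \cite{KMM24}, and deleting loops and parallel elements does not affect it. This proves hardness. For membership, recall that a nonnegative matrix of rank $d+1$ with the zero pattern of the slack matrix of a $d$-polytope is, up to scaling, the slack matrix of a combinatorially equivalent polytope \cite[Theorem~24]{GGK13}. So we are asking for a real matrix $M$ with a given zero pattern such that $M$ and $M\circ M$ both factor through $\RR^{d+1}$. This is an existential sentence of polynomial length.

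(2) Choose an odd prime $\ell>[\FF:\QQ]$. By a theorem of Mac Lane \cite{Mac36}, there is a simple rank three matroid that is representable over $\QQ(2^{1/\ell})$, and such that every number field over which it is representable contains a root of $x^\ell-2$. The class of the associated polytope $Q$ has psd-minimal members. Suppose one of them had its vertices over $\FF$. It would have a slack matrix over $\FF$, and hence a minimal root over a real field $\FF'$ obtained from $\FF$ by adjoining finitely many square roots. The matroid would then be representable over $\FF'$. This is impossible, since $\ell$ does not divide $[\FF':\QQ]$.

(3) We reduce from the partition problem, as is done for the square root rank of general matrices in \cite{FGPRT15}. Given positive integers $c_1,\dots,c_n$, put
\[
m=\sum_{k=1}^n c_k^2,\qquad c_{n+1}=2m,\qquad c_{n+2}=\tfrac14 .
\]
Take $s=1$, $K=K_1=\{1,\dots,n+2\}$ and $\cR=\{K\}$, with weights $\pi_{Kk}=1$ and $\chi_{1k}=c_k^2$. By Proposition~\ref{prop:system}, $Q(\pi,\chi)$ is psd-minimal if and only if $(\sum_{k\in K}\pm c_k)^2=\sum_{k\in K} c_k^2$ for some choice of signs. We may give $c_{n+1}$ the plus sign. Let the integer $z$ be the signed sum of $c_1,\dots,c_n$. According to the sign of $c_{n+2}$, the equation becomes
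\[
z\,(z+4m+\tfrac12)=0\qquad\text{or}\qquad z\,(z+4m-\tfrac12)=2m .
\]
As $|z|\leq m$, the factors in parentheses exceed $2m$. So the second equation never holds, and the first holds exactly when $z=0$.
\end{proof}

\section{The number of vertices and facets} \label{sec:count}

\begin{theorem}\label{thm:bound}
A psd-minimal $d$-polytope has at most $2\cdot2.53^d$ vertices and at most $2\cdot2.53^d$ facets.
\end{theorem}

By polarity it is enough to count vertices. We place them on an intersection of quadrics, where B\'ezout's theorem counts the isolated ones. To count the others, we show that a vertex with a large tangent space lies on many pairs of facets, and argue by induction.

\subsection{Vertices on an intersection of quadrics}

Let $P$ be a psd-minimal $d$-polytope with slack matrix $S$ and minimal root $M$. Let $L$ and $U$ be the row spaces of $S$ and $M$, and let $m_v$ be the row of $M$ indexed by the vertex $v$. Distinct vertices have nonproportional rows. For a linear subspace $A\subseteq U$ put
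\[
V(A)=\{v: m_v\in A\},\qquad
X_A=\{[y]\in\PP(A\otimes\CC)\ :\ y\circ y\in L\otimes\CC\}.
\]
The set $X_A$ is cut out by quadrics, and it contains $[m_v]$ for all $v\in V(A)$. For such $v$ let
\[
W_A(v)=\{y\in A: y\circ m_v=0\},\qquad k_A(v)=\dim W_A(v).
\]
Loci of rank one factors such as $X_U$ are also used in \cite{Bha26}, to count the vertices of polygons with lifts of size four.

\begin{lemma}\label{lem:tangent}
For $v\in V(A)$, every irreducible component of $X_A$ through $[m_v]$ has dimension at most $k_A(v)$.
\end{lemma}

\begin{proof}
A tangent vector $y$ to the affine cone over $X_A$ at $m_v$ satisfies $m_v\circ y\in L\otimes\CC$. The vector $m_v\circ y$ vanishes at all facets through $v$. Applying Lemma~\ref{lem:faces} to its real and imaginary parts, we get $m_v\circ y=c\,m_v\circ m_v$ for some $c\in\CC$. Hence $y-c\,m_v\in W_A(v)\otimes\CC$.
\end{proof}

We use a standard form of B\'ezout's theorem. If $X\subseteq\PP^n$ is cut out by quadrics, then
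\begin{equation}\label{eq:bezout}
\sum_Z 2^{\dim Z}\deg Z\leq2^n,
\end{equation}
where $Z$ runs over the irreducible components of $X$. To see this, impose the quadrics one at a time. A component not contained in the next quadric is replaced by components of dimension one less whose total degree is at most twice as large, so the sum never increases.

This already gives the sharp bound for a natural class of polytopes.

\begin{theorem}\label{thm:symmetric}
Let $P$ be a psd-minimal $d$-polytope in which, for each vertex, there is another vertex that shares no facet with it. Then $P$ has at most $2^d$ vertices. In particular, a centrally symmetric psd-minimal $d$-polytope has at most $2^d$ vertices and at most $2^d$ facets.
\end{theorem}

\begin{proof}
Suppose $u$ and $v$ share no facet. A vector in $W_U(v)$ vanishes at all facets through $u$, so it is a multiple of $m_u$. If $m_u\circ m_v\neq0$, then $k_U(v)=0$, and $[m_v]$ is an isolated point of $X_U$.

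If $m_u\circ m_v=0$, then the line through $[m_u]$ and $[m_v]$ lies in $X_U$. Since $k_U(v)=1$, this line is a component. Its other points have no zero coordinate, so they are not vertices. In both cases $[m_v]$ lies on a component $Z$ that contains exactly $2^{\dim Z}$ vertices. Now apply \eqref{eq:bezout}. The statement about facets follows by polarity.
\end{proof}

\subsection{An inequality for pairs of coordinates}

Let $A\subseteq\RR^E$ be a subspace. A subset $B\subseteq E$ is a {\em basis} if the coordinate projection $A\to\RR^B$ is an isomorphism. For $T\subseteq E$, we regard $\RR^T$ as the space of vectors supported in $T$. The rescaling used in the next proof is the radial isotropic position of Barthe \cite{Bar98} and Forster \cite{For02}.

\begin{lemma}\label{lem:pairs}
Let $\tau\in\RR^E$ be a convex combination of indicator vectors of bases. There are numbers $\nu_{FG}\geq0$, for distinct $F,G\in E$, with $\sum_{G\neq F}\nu_{FG}=\tau_F(1-\tau_F)$ for each $F$, such that for all $T\subseteq E$ and all $\lambda\in\RR^E$,
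\begin{equation}\label{eq:pairs}
\dim(A\cap\RR^T)\leq\sum_{F\in T}\Big(\big(1-\lambda_F(1-\tau_F)\big)^2+\lambda_F^2\sum_{G\in T\smallsetminus\{F\}}\nu_{FG}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in\RR^E$, let $D=\operatorname{diag}(e^{\theta_F/2})$ and let $\Pi_\theta$ be the orthogonal projection onto $DA$. The matrix
\[
H=I-\operatorname{diag}(\lambda)(I-\Pi_\theta)
\]
fixes every vector of $DA$. So its principal submatrix indexed by $T$ fixes every vector of $DA\cap\RR^T$. The squared Frobenius norm of this submatrix is therefore at least the dimension of that space:
\begin{equation}\label{eq:frobenius}
\dim(A\cap\RR^T)\leq\sum_{F,G\in T}H_{FG}^2 .
\end{equation}

Let the columns of a matrix $N$ form a linear basis of $A$, and let $N_B$ be its submatrix with row set $B$. By the Cauchy--Binet formula,
\[
\psi(\theta):=\log\det(N^\top D^2N)-\langle\tau,\theta\rangle
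=\log\sum_{B}\det(N_B)^2\,e^{\sum_{F\in B}\theta_F}-\langle\tau,\theta\rangle ,
\]
where $B$ runs over the bases. Since $\langle\tau,\theta\rangle\leq\max_B\sum_{F\in B}\theta_F$, the smooth function $\psi$ is bounded below. Its gradient thus takes arbitrarily small values. Differentiating the first expression shows that the gradient is the diagonal of $\Pi_\theta$ minus $\tau$.

By compactness, some sequence of matrices $\Pi_\theta$ converges to an orthogonal projection $\Pi$ with diagonal $\tau$. Put $\nu_{FG}=\Pi_{FG}^2$. The row sums follow from $\Pi^2=\Pi$, and \eqref{eq:pairs} is the limit of \eqref{eq:frobenius}.
\end{proof}

\subsection{The general bound}

For a subspace $A\subseteq U$ consider the polynomial
\[
g_A(x)=\sum_{v\in V(A)}x^{k_A(v)} .
\]
B\'ezout's theorem bounds $g_A(0)$, and we want to bound $g_U(1)$. We pass from $0$ to $1$ by a differential inequality. Put
\[
\gamma=0.53,\qquad\alpha(x)=2+\gamma x,\qquad
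\Phi_r(x)=2^{r-1}\Big(\frac{\alpha(x)}2\Big)^{r+1/\gamma}.
\]
The value of $\gamma$ is chosen to make the following estimate hold.

\begin{lemma}\label{lem:numerical}
Let $0\leq x\leq1$, $\alpha=\alpha(x)$, $t=1/\alpha$ and $0<\rho\leq1$. Then
\[
\alpha-\big(1-(1-x)\rho\big)\Big(1-\frac t\rho\Big)\geq\frac1\gamma .
\]
\end{lemma}

\begin{proof}
We have $1-(1-x)\rho=(1-x)(1-\rho)+x$. Also $(1-\rho)(1-t/\rho)\leq(1-\sqrt t)^2$ and $1-t/\rho\leq1-t$. So the left side is at least $(1-x)f_0(\alpha)+xf_1(\alpha)$, where
\[
f_0(\alpha)=\alpha-(1-\alpha^{-1/2})^2,\qquad f_1(\alpha)=\alpha-1+\alpha^{-1}.
\]
Here $f_0(2)=\frac12+\sqrt2>1.9$ and $f_1(2)=1.5$. The derivatives of $f_0$ and $f_1$ are $1-\alpha^{-3/2}(1-\alpha^{-1/2})$ and $1-\alpha^{-2}$, and both are at least $\frac34$ for $\alpha\geq2$. The left side is therefore at least $1.9-0.4x+\frac34\gamma x\geq1.8975>1/\gamma$.
\end{proof}

\begin{proposition}\label{prop:induction}
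If $A\subseteq U$ has dimension $r$, then $g_A(x)\leq\Phi_r(x)$ for $0\leq x\leq1$.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r\leq1$ there are at most $r$ vertices in $V(A)$, and the claim is clear. Let $r\geq2$. By Lemma~\ref{lem:tangent} and \eqref{eq:bezout}, we have $g_A(0)\leq2^{r-1}=\Phi_r(0)$. It suffices to show that whenever $0<x\leq1$ and $g_A(x)\geq\Phi_r(x)$, we have
\begin{equation}\label{eq:goal}
\frac{g_A'(x)}{g_A(x)}\leq\frac{\Phi_r'(x)}{\Phi_r(x)}=r\gamma t+t,\qquad\text{where } t=\frac1{\alpha(x)}\leq\frac12 .
\end{equation}
Indeed, $g_A/\Phi_r$ is then nonincreasing on every interval on which it exceeds one, so it never exceeds one.

Fix such an $x$. Choose a random vertex $v\in V(A)$ with probability $x^{k_A(v)}/g_A(x)$. The left side of \eqref{eq:goal} equals $\mathbb E[k_A(v)]/x$.

Each facet of $P$ is a coordinate function on $A$. Discard those that vanish on $A$, and keep one from each class of proportional ones. Call the resulting set of facets $E$, and identify $A$ with its image in $\RR^E$. Let $Z_v\subseteq E$ be the set of those that contain $v$. Let $T_v\subseteq Z_v$ be the union of the supports of the vectors in $W_A(v)$. Then $W_A(v)=A\cap\RR^{T_v}$.

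\smallskip
{\em Single facets and pairs.} For $F\in E$, the space $A_F=\{y\in A:y_F=0\}$ has dimension $r-1$. If $F\in Z_v$, then $v\in V(A_F)$. Moreover, $k_{A_F}(v)$ equals $k_A(v)-1$ if $F\in T_v$, and $k_A(v)$ otherwise. Since $\Phi_{r-1}(x)=t\,\Phi_r(x)$, induction gives
\[
\Pr[F\in Z_v\smallsetminus T_v]+\frac1x\Pr[F\in T_v]=\frac{g_{A_F}(x)}{g_A(x)}\leq t .
\]
So there is $\rho_F\in[0,1]$ with
\begin{equation}\label{eq:single}
\Pr[F\in T_v]=xt\rho_F,\qquad\Pr[F\in Z_v]\leq p_F:=t\big(1-(1-x)\rho_F\big).
\end{equation}
For distinct $F,G\in E$, the space $A_F\cap A_G$ has dimension $r-2$. If $F,G\in T_v$, then it contains $m_v$, and $k_{A_F\cap A_G}(v)\leq k_A(v)-1$. As $x\leq1$, induction gives
\begin{equation}\label{eq:double}
\Pr[F,G\in T_v]\leq x\,\frac{g_{A_F\cap A_G}(x)}{g_A(x)}\leq xt^2 .
\end{equation}

\smallskip
{\em The choice of $\tau$.} By Lemma~\ref{lem:faces}, applied to $M$, the only vectors of $A$ that vanish on $Z_v$ are the multiples of $m_v$. So for each $v$ we can choose a basis $B_v$ that consists of $r-1$ elements of $Z_v$ and one further element $F_v$. Put $\tau_F=\Pr[F\in B_v]$ and $\varepsilon_F=\Pr[F=F_v]$. Then
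\[
\sum_F\tau_F=r,\qquad\sum_F\varepsilon_F=1,\qquad\tau_F\leq p_F+\varepsilon_F .
\]
Apply Lemma~\ref{lem:pairs} with $T=T_v$ and take expectations. By \eqref{eq:single} and \eqref{eq:double}, for every $\lambda\in\RR^E$ we get
\[
\frac{\mathbb E[k_A(v)]}{x}\leq\sum_{F\in E}c_F,\qquad
c_F=t\rho_F\big(1-\lambda_F(1-\tau_F)\big)^2+t^2\lambda_F^2\tau_F(1-\tau_F).
\]

\smallskip
{\em The choice of $\lambda$.} We claim that $\lambda_F$ can be chosen so that
\begin{equation}\label{eq:claim}
c_F\leq\tau_F\,(\gamma t+\varepsilon_Ft).
\end{equation}
Since $\tau_F\leq1$, summing \eqref{eq:claim} over $F$ gives \eqref{eq:goal}.

We drop the index $F$. If $\rho\leq t$, take $\lambda=1$. Then $c\leq\tau t^2\leq\tau\gamma t$. If $\rho>t$, put $\beta=1-t/\rho$, so that $0<\beta\leq1-t$, and take $\lambda=1/(1-\tau\beta)$. Then $1-\lambda(1-\tau)=\lambda\tau t/\rho$, and hence
\[
c=\lambda^2\tau t^2\Big(\frac{\tau t}{\rho}+1-\tau\Big)=\frac{\tau t^2}{1-\tau\beta}.
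\]
Lemma~\ref{lem:numerical} says that $(1-p\beta)/t\geq1/\gamma$, so $t^2/(1-p\beta)\leq\gamma t$. Also $1-\tau\beta\geq t$ and $1-p\beta\geq1-t\geq\beta$, so
\[
\frac{t^2}{1-\tau\beta}-\frac{t^2}{1-p\beta}=\frac{t^2\beta\,(\tau-p)}{(1-\tau\beta)(1-p\beta)}\leq\varepsilon t .
\]
These two estimates give \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The number of vertices is
\[
g_U(1)\leq\Phi_{d+1}(1)=1.265^{\,1+1/\gamma}\cdot2.53^d<2\cdot2.53^d . \qedhere
\]
\end{proof}

\section{Open questions} \label{sec:open}

Cubes and Theorem~\ref{thm:bound} show that the largest number of vertices of a psd-minimal $d$-polytope lies between $2^d$ and $2\cdot2.53^d$. We could not close this gap. Our proof uses Lemma~\ref{lem:faces} only for vertices, so faces of higher dimension may give further information.

\begin{problem}\cite[Problem~8.1]{GPRT17}
Does the bound $2^d$ of Theorem~\ref{thm:symmetric} hold for all psd-minimal $d$-polytopes?
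\end{problem}

The polytopes of Section~\ref{sec:universal} have unbounded dimension, whereas in dimension four every psd-minimal class has a rational psd-minimal member.

\begin{problem}
What is the smallest dimension in which some combinatorial class contains psd-minimal polytopes, but no rational psd-minimal polytope?
\end{problem}

\begin{thebibliography}{GGK{$^{+}$}13}

\bibitem[Bar98]{Bar98}
F.~Barthe.
\newblock On a reverse form of the Brascamp--Lieb inequality.
\newblock {\em Invent. Math.}, 134:335--361, 1998.

\bibitem[BGT21]{BGT21}
T.~Bogart, J.~Gouveia, and J.C. Torres.
\newblock Complex psd-minimal polytopes in dimensions two and three.
\newblock arXiv:2110.08158, 2021.

\bibitem[Bha26]{Bha26}
A.~Bhardwaj.
\newblock Rank-sensitive vertex bounds for semidefinite lifts.
\newblock arXiv:2610.04498, 2026.

\bibitem[Bow99]{Bow99}
B.H. Bowditch.
\newblock Treelike structures arising from continua and convergence groups.
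\newblock {\em Mem. Amer. Math. Soc.}, 139(662), 1999.

\bibitem[FGP{$^{+}$}15]{FGPRT15}
H.~Fawzi, J.~Gouveia, P.A. Parrilo, R.Z. Robinson, and R.R. Thomas.
\newblock Positive semidefinite rank.
\newblock {\em Math. Program.}, 153:133--177, 2015.

\bibitem[For02]{For02}
J.~Forster.
\newblock A linear lower bound on the unbounded error probabilistic communication complexity.
\newblock {\em J. Comput. System Sci.}, 65:612--625, 2002.

\bibitem[FS18]{FS18}
H.~Fawzi and M.~Safey El~Din.
\newblock A lower bound on the positive semidefinite rank of convex bodies.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 2:126--139, 2018.

\bibitem[GGK{$^{+}$}13]{GGK13}
J.~Gouveia, R.~Grappe, V.~Kaibel, K.~Pashkovich, R.Z. Robinson, and R.R. Thomas.
\newblock Which nonnegative matrices are slack matrices?
\newblock {\em Linear Algebra Appl.}, 439:2921--2933, 2013.

\bibitem[GPRT17]{GPRT17}
J.~Gouveia, K.~Pashkovich, R.Z. Robinson, and R.R. Thomas.
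\newblock Four-dimensional polytopes of minimum positive semidefinite rank.
\newblock {\em J. Combin. Theory Ser. A}, 145:184--226, 2017. arXiv:1506.00187.

\bibitem[GPT10]{GPT10}
J.~Gouveia, P.A. Parrilo, and R.R. Thomas.
\newblock Theta bodies for polynomial ideals.
\newblock {\em SIAM J. Optim.}, 20:2097--2118, 2010.

\bibitem[GPT13]{GPT13}
J.~Gouveia, P.A. Parrilo, and R.R. Thomas.
\newblock Lifts of convex sets and cone factorizations.
\newblock {\em Math. Oper. Res.}, 38:248--264, 2013.

\bibitem[GRT13]{GRT13}
J.~Gouveia, R.Z. Robinson, and R.R. Thomas.
\newblock Polytopes of minimum positive semidefinite rank.
\newblock {\em Discrete Comput. Geom.}, 50:679--699, 2013.

\bibitem[KMM24]{KMM24}
E.J. Kim, A.~de~Mesmay, and T.~Miltzow.
\newblock Representing matroids over the reals is $\exists\RR$-complete.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 26(2), Paper 10, 2024.

\bibitem[Mac36]{Mac36}
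S.~Mac~Lane.
\newblock Some interpretations of abstract linear dependence in terms of projective geometry.
\newblock {\em Amer. J. Math.}, 58:236--240, 1936.

\bibitem[McM76]{McM76}
P.~McMullen.
\newblock Constructions for projectively unique polytopes.
\newblock {\em Discrete Math.}, 14:347--358, 1976.

\bibitem[Mn{\"e}88]{Mne88}
N.E. Mn\"ev.
\newblock The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and Geometry: Rohlin Seminar}, volume 1346 of {\em Lecture Notes in Math.}, pages 527--543. Springer, 1988.

\bibitem[Shi17]{Shi17}
Y.~Shitov.
\newblock The complexity of positive semidefinite matrix factorization.
\newblock {\em SIAM J. Optim.}, 27:1898--1909, 2017.

\bibitem[YM21]{YM21}
L.~Yu and M.~Masuda.
\newblock On descriptions of products of simplices.
\newblock {\em Chinese Ann. Math. Ser. B}, 42, 2021. arXiv:1609.05761.

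\end{thebibliography}

\end{document}
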